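# Non-Minimal $k$-Perfect Hashing: Tight Bounds for All Parameters and a Near-Linear Time Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-perfect hash function* ($k$-PHF) assigns $n$ keys from a universe of size $u$ to $b$ bins so that no bin receives more than $k$ keys. Groot Koerkamp, Hermann, Sanders and Walzer recently found the optimal space for load factors $\alpha=n/(bk)<1$ and universes of size $u\ge n^2/\alpha$, up to an additive error that depends on $\alpha$ and $k$. They asked for efficient constructions that come close to this bound.

We determine the optimal space to within $4.1$ bits in total for all $u$, $n$, $b$ and $k$. When $b$ divides $u$, we also give a closed form that is correct up to absolute constant factors.

We then show that the bound can be approached efficiently. For fixed $k$ and $\alpha\in(0,1]$ and for $u\ge n^{1.05}$, we construct in expected time $O(n\log^3 n)$ a $k$-PHF with polylogarithmic query time whose expected size exceeds the optimum by $O(n^{0.95})$ bits. An overhead of $O(\varepsilon)$ bits per key takes time $O(n\log^3(1/\varepsilon))$. The best previous trade-off was $O(n/\varepsilon)$, for minimal perfect hashing.

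## 1 Introduction

Let $K\subseteq[u]$ be a set of $n\le bk$ keys. A function $f:[u]\to[b]$ is *$k$-perfect* on $K$ if it sends at most $k$ keys to each bin, and a $k$-PHF is a bit string describing such a function. Its *load factor* is $\alpha=n/(bk)$, and we write $\mu=\alpha k=n/b$ for the average bin load.

We use the model of Groot Koerkamp, Hermann, Sanders and Walzer [8]: construction and queries share random hash functions, which cost no space. Let $\mathrm{OPT}=\mathrm{OPT}(u,n,b,k)$ be the least expected length that a construction can guarantee for every input. We allow $u=\infty$. Logarithms are binary.

**Table 1.** Earlier and new results.

| Result | Range | Guarantee |
|---|---|---|
| Precise formula [8] | $\alpha<1$, $u\ge n^2/\alpha$ | error depends on $\alpha$ and $k$ |
| **Theorem 6** | all parameters | error at most $4.1$ bits |
| Closed form [8] | $\alpha\ge\frac12$, $n\ge n_0(k,\alpha)$, $u\ge n^2/\alpha$ | up to a constant in the exponent for light loads |
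| **Theorem 10** | $b\mid u$ or $u=\infty$ | up to absolute constant factors |
| Hagerup and Tholey [10] | $k=\alpha=1$ | overhead $O(n(\log\log n)^2/\log n)$, construction $O(n)$, query $O(1)$ |
| Consensus [15] | $k=\alpha=1$, $\varepsilon\ge n^{-3/7}$ | overhead $O(\varepsilon n)$, construction $O(n/\varepsilon)$, query $O(\log\frac1\varepsilon)$ |
| $k$-PtrHash [8] | tuned for $4\le k\le16$ | measured overhead about 50% |
| **Corollary 15** | any fixed $k$ and $\alpha$, $\varepsilon\ge n^{-1/25}$ | overhead $O(\varepsilon n)$, construction $O(n\log^3\frac1\varepsilon)$, query $\operatorname{polylog}\frac1\varepsilon$ |

**Bounds: all parameters.** Counting arguments for $k=1$ and for $\alpha=1$ are classical [2, 6, 17, 18]. The main theorem of [8] treats the remaining case. For $\alpha<1$ and $u\ge n^2/\alpha$ it states that
$$\mathrm{OPT}=n\,S(\alpha,k)\pm O_{\alpha,k}(1),\qquad S(\alpha,k)=\log\frac{\lambda e}{\alpha k}+\frac{\log\zeta}{\alpha k},$$
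where $\lambda$ and $\zeta$ make $\zeta\lambda^j/j!$ a probability distribution on $\{0,\dots,k\}$ with mean $\alpha k$.

This says nothing when $k$ or $\alpha$ varies with $n$. The assumption on $u$ is also essential to the formula, which is otherwise off by order $n^2/u$ (Corollary 9). We remove both restrictions.

**Theorem 1** (informal version of Theorem 6). *For all $u,n,b,k$, an expression in truncated binomial distributions gives $\mathrm{OPT}$ to within $4.1$ bits.*

We keep the change of measure used in [8]. We apply it to binomial loads, and we replace the local limit theorem by inequalities for log-concave distributions that hold for all parameters.

The resulting expression has an implicit parameter, but its order of magnitude is simple.

**Theorem 2** (informal version of Theorem 10). *Suppose a random bin load has standard deviation $\sigma$ and exceeds $k$ with probability $p$. Let $s=\lfloor(1-\alpha)k\rfloor+1$. Then the optimal space is $\Theta(p\log(2+\sigma/s))$ bits per bin.*

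This joins the three regimes of [8] into one formula. For $s\gg\sqrt k$ it sharpens their estimate $\exp(-\Theta(s^2/k))$ to one that is tight up to a constant factor.

**Algorithms: approaching the bound.** The upper bounds above come from brute force, which in general takes exponential time. For minimal perfect hashing, Consensus [15] comes close to the optimum by splitting the search into steps of known difficulty. For $\alpha<1$ the bin loads must be left free, and the query algorithm no longer knows how hard each step was. In another problem with steps of unpredictable difficulty, Rosch and Ziegler [19] obtain construction time $n\exp(\tilde O(\varepsilon^{-1/2}))$.

**Theorem 3** (informal version of Theorem 11). *For fixed $k$ and $\alpha\in(0,1]$, a $k$-PHF with $n\,S(\alpha,k)+O(n^{0.95})$ bits and polylogarithmic query time can be built in time $O(n\log^3n)$.*

This answers, asymptotically, the question of [8] about constructions close to the lower bound. To our knowledge, overhead $n^{1-\Omega(1)}$ in near-linear time is new even for $k=\alpha=1$. In that case Consensus still has faster queries and can reach smaller overheads. Our construction is not meant to be practical.

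We treat hashing as a sampling problem, a view also taken by Song and Telatar [20] for approximate perfect hashing. We store the samples using Arıkan's polar transform [1], following its use in lossy compression by Korada and Urbanke [14] and in channel simulation by Sriramu et al. [21]. Two further ingredients are needed: seeds that can be sampled bit by bit, and fast access to individual bits of a long polar codeword at almost no cost in space.

## 2 Tight Bounds for All Parameters

Section 2.1 reduces the problem to a success probability, and Section 2.2 estimates that probability. Section 2.3 gives the closed form.

If $u\le bk$, one fixed function is $k$-perfect on the whole universe, so $\mathrm{OPT}=0$. In this section we therefore assume $u>bk$.

### 2.1 Brute Force is Optimal up to Two Bits

Let $m_1,\dots,m_b\in\{\lfloor u/b\rfloor,\lceil u/b\rceil\}$ sum to $u$. Call a function *balanced* if its preimages have these sizes, in any order. Let $q=q(u)$ be the probability that a balanced function is $k$-perfect on a uniformly random set of $n$ keys. The limit $q(\infty)$ is the probability that a uniformly random function is $k$-perfect on a fixed set.

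The next two lemmas follow [8]. We include proofs to cover $b\nmid u$ and to obtain explicit constants.

**Lemma 4.** *For finite $u$, no function is $k$-perfect on more than a fraction $q$ of all input sets.*

*Proof.* Move an element $x$ from a preimage of size $a+1$ to one of size $a'\le a$. Only input sets containing $x$ are affected. Fix the keys outside the two preimages, and let $k+j$ be the number of keys other than $x$ inside them. Nothing changes unless $0\le j<k$ and no other bin overflows. In that case we gain $\binom ak\binom{a'}j$ sets and lose $\binom aj\binom{a'}k$. Since $a\ge a'$ and $k>j$, the gain is at least the loss. A sequence of such moves makes any function balanced. ∎

**Lemma 5.** $\log\frac1q-2\le\mathrm{OPT}\le\log\frac1q$.

*Proof.* Try independent random balanced functions, or uniformly random functions if $u=\infty$. Store the index $J\ge1$ of the first success in binary, without its leading one. The expected length is at most $\log\mathbb E J=\log\frac1q$.

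For the lower bound, let $u$ be finite, fix all randomness of the construction, and draw the input uniformly. Fewer than $2^t$ strings have length below $t$. By Lemma 4, the output therefore has length below $t$ with probability at most $2^tq$. Write $\log\frac1q=\ell+\varphi$ with $\ell$ an integer and $\varphi\in[0,1)$. The expected length is at least
$$\sum_{t=1}^{\ell}(1-2^tq)\ \ge\ \log\tfrac1q-\varphi-2^{1-\varphi}\ \ge\ \log\tfrac1q-2 .$$
For $u=\infty$, restrict to finite universes and take the limit. ∎

### 2.2 A Precise Formula with an Absolute Error

Let $B_1,\dots,B_b$ be independent with $B_i\sim\mathrm{Bin}(m_i,n/u)$, or $B_i\sim\mathrm{Pois}(\mu)$ if $u=\infty$. For $\alpha<1$, let $Z_1,\dots,Z_b$ be independent with
$$\Pr[Z_i=j]=\xi_i\,\theta^j\Pr[B_i=j]\qquad(0\le j\le k).$$
Here $\xi_i$ normalises the distribution, and $\theta>0$ is chosen so that $\sum_i\mathbb EZ_i=n$. This determines $\theta$, because the sum increases continuously from $0$ to $bk$. For $\alpha=1$ put $Z_i=k$. We write $D(\cdot\|\cdot)$ for the Kullback–Leibler divergence in bits.

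**Theorem 6.** *For all $n,b,k\ge1$ and $u\le\infty$ with $n\le bk<u$, we have $\Phi-4.1\le\mathrm{OPT}\le\Phi+2.1$, where*
$$\Phi=\sum_{i=1}^bD(Z_i\|B_i)+\frac12\log\frac{1+4\sum_i\operatorname{Var}Z_i}{1+4n(1-n/u)} .$$

Each sum has at most two distinct terms. For $\alpha<1$ the first sum is $n\log\theta+\sum_i\log\xi_i$. If also $u=\infty$, then $\lambda=\mu\theta$ and $\zeta=\xi_ie^{-\mu}$, so this sum equals $nS(\alpha,k)$. We define $S(1,k)$ by the same identity.

The absolute constants come from the following lemma.

**Lemma 7.** *Let $N$ be an integer-valued log-concave random variable with variance $V$ and integer mean $n$. Then*
$$\frac1{\sqrt{2\pi e}}\cdot\frac2{\sqrt{1+4V}}\ \le\ \Pr[N=n]\ \le\ \max_j\Pr[N=j]\ \le\ \frac2{\sqrt{1+4V}} .$$
*The last inequality holds for any mean.*

*Proof.* The last inequality is Theorem 1.1 of Bobkov, Marsiglietti and Melbourne [3]. For the first, interpolate $j\mapsto\log\Pr[N=j]$ linearly on the support. This function is concave, so Jensen's inequality gives $\log\Pr[N=n]\ge-H(N)$. Every integer-valued variable satisfies $H(N)\le\frac12\log(2\pi e(V+\frac1{12}))$ [3, Proposition 3.1]. ∎

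*Proof of Theorem 6.* Include each element of the universe independently with probability $n/u$. A balanced function then has loads $\vec B=(B_1,\dots,B_b)$. Conditioned on $\sum B_i=n$, the selected set is a uniformly random input. Hence
$$q=\Pr\big[\max_i B_i\le k\ \big|\ \textstyle\sum_i B_i=n\big].$$
This also holds for $u=\infty$, since independent Poisson variables conditioned on their sum are multinomial.

For every $\vec x\in\{0,\dots,k\}^b$ with sum $n$, the definition of $Z_i$ gives
$$\Pr[\vec B=\vec x]=2^{-\sum_iD(Z_i\|B_i)}\Pr[\vec Z=\vec x].$$
This includes the case $\alpha=1$, where there is only one such vector. Summing over $\vec x$ yields a tilted form of Levin's representation [16]:
$$q=2^{-\sum_iD(Z_i\|B_i)}\,\frac{\Pr[\sum_i Z_i=n]}{\Pr[\sum_i B_i=n]} .$$

All $B_i$ and $Z_i$ are log-concave, and convolution preserves log-concavity [3, Corollary 4.3]. Both sums have mean $n$, and $\sum B_i$ has variance $n(1-n/u)$. Applying Lemma 7 to numerator and denominator gives
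$$\big|\log\tfrac1q-\Phi\big|\le\log\sqrt{2\pi e}<2.05 .\tag{1}$$
The theorem now follows from Lemma 5. ∎

When $b\mid u$ or $u=\infty$, all bins behave alike, and we write $B$ and $Z$ for $B_1$ and $Z_1$.

**Lemma 8.** *In this case $Z$ minimises $D(Q\|B)$ among all distributions $Q$ on $\{0,\dots,k\}$ with mean $\mu$. Moreover, $\log\frac1q\le b\,D(Z\|B)+2.05$.*

*Proof.* For $\alpha=1$ the only candidate is $Q=Z$, and $\operatorname{Var}Z=0$, so both claims are immediate from (1).

For $\alpha<1$, the logarithm of $\Pr[Z=j]/\Pr[B=j]$ is affine on $\{0,\dots,k\}$. Therefore $D(Q\|B)=D(Q\|Z)+D(Z\|B)$, which proves the first claim.

For the same reason, the integers $j$ with $\Pr[Z=j]>\Pr[B=j]$ form an interval $[a,a']$. Since $Z$ and $B$ have equal means,
$$\operatorname{Var}Z-\operatorname{Var}B=\sum_j(j-a)(j-a')\big(\Pr[Z=j]-\Pr[B=j]\big)\le0 .$$
The logarithmic term of $\Phi$ is thus nonpositive, and (1) gives the second claim. ∎

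We can now say how much a finite universe helps. The proof is in Appendix A.

**Corollary 9.**

1. *For all parameters, $\mathrm{OPT}\ge nS(\alpha,k)-\frac{n^2}{u}\log e-\frac12\log(1+4n)-4.1$.*
2. *Fix $k$ and $\alpha<1$. There is a constant $c>0$ such that, for $u=mb$ with integer $m\to\infty$,*
$$\mathrm{OPT}=nS(\alpha,k)-(c+o(1))\,n^2/u\pm O(1).$$

### 2.3 A Closed Form up to Constant Factors

Let $p=\Pr[B>k]$ and $\sigma^2=\operatorname{Var}B=\mu(1-n/u)$. As in [8], the *slack* $s=\lfloor k-\mu\rfloor+1$ counts the integers in $[\mu,k]$.

**Theorem 10.** *Let $b\ge2$ and $n\le bk<u$, with $b\mid u$ or $u=\infty$. Then, with absolute implied constants,*
$$1+\mathrm{OPT}=\Theta\big(1+b\,p\log(2+\sigma/s)\big).$$

So each bin that would overflow under a random assignment costs $\Theta(\log(2+\sigma/s))$ bits. The proof is in Appendix B.

## 3 Approaching the Bound in Near-Linear Time

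We work on a word RAM with $\Theta(\log n)$-bit words. As in [15], random hash functions are evaluated in constant time. In this section, implied constants may depend on $k$ and $\alpha_0$. We assume that $n$ is large, since brute force handles bounded $n$.

**Theorem 11.** *Fix $k\ge1$ and $\alpha_0>0$. For all $n,b$ with $\alpha_0\le\alpha\le1$ there is a $k$-PHF with expected size $nS(\alpha,k)+O(n^{0.95})$ bits, expected construction time $O(n\log^3n)$ and worst-case query time $\operatorname{polylog}n$. For $u\ge n^{1.05}$, its expected size is $\mathrm{OPT}+O(n^{0.95})$.*

We divide the bins into groups and give each group a long seed. Section 3.1 defines a distribution of successful seeds that can be sampled bit by bit. Its entropy falls short of the seed length by about the optimal space for one group. Section 3.2 stores many such samples while paying only for this shortfall. Section 3.3 combines the two.

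### 3.1 Seeds That Can Be Sampled Bit by Bit

Let $b'=2^h$ be the largest power of two not exceeding $n^{1/8}$. A *group* has $b'$ bins and $n'=\lfloor\mu b'\rfloor$ keys. Let $q'$ be the probability that a uniformly random assignment of these keys to these bins is $k$-perfect.

**The hash function of a group.** The bins are the leaves of a complete binary tree, as in recursive splitting [5]. A node of height $j\ge1$ owns $k2^j$ *cells*, each holding a word of $w=\lceil3\log n\rceil$ bits. The *seed* lists all words, height by height from the root and node by node within a height. Its length is $T=hkb'w$.

For each height $j$, a key $x$ has independent uniform hash values $c_j(x)\in[k2^j]$ and $a_j(x)\in\mathbb F_2^w$. At a node of height $j$, the key reads the word $\omega$ in cell $c_j(x)$. It moves left if $\langle a_j(x),\omega\rangle=0$ and right otherwise. This use of inner products comes from retrieval data structures [4].

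Let $X$ be the list of hash values of the $n'$ keys. For a random seed $Y$, a *bit oracle* is given $X$ and then receives the bits of $Y$ one at a time. Before each bit it outputs two nonnegative weights proportional to the conditional probabilities of $0$ and $1$. The weights are floating-point numbers of $O(\log n)$ bits with relative error at most $n^{-10}$.

**Lemma 12.** *There is a random seed $Y\in\{0,1\}^T$, jointly distributed with $X$, with the following properties.*

1. *The resulting assignment is $k$-perfect except with probability $O(hb'n^{-3})$.*
2. *The number $R=T-H(Y\mid X)$ satisfies $\log\frac1{q'}-1\le R\le\log\frac1{q'}$.*
3. *After $O(n)$ preprocessing time shared by all groups, a bit oracle takes total time $O(T)$ in expectation and $O(n^3T)$ in the worst case.*

*Proof.* We choose the words in order. At any moment each key has travelled along a prefix of its path. Let $\Psi$ be the probability that completing all paths by fair coin flips gives a $k$-perfect assignment. Initially $\Psi=q'$.

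Consider the next cell, of height $j$, and let $C$ be the set of keys that read it. If their vectors $a_j(x)$ are linearly dependent, the group *fails*, and we choose all remaining words uniformly. Otherwise we choose the word $\omega$ with probability
$$2^{-w}\,\Psi_{\mathrm{new}}(\omega)/\Psi_{\mathrm{old}} .\tag{2}$$
These probabilities sum to one, because a uniform word gives the keys of $C$ independent fair directions.

*(1)* Until failure, $\Psi$ stays positive. If there is no failure, it ends at $1$ and the assignment is $k$-perfect.

Suppose there was no failure above height $j$. Since $\Psi>0$, each node of height $j$ receives at most $k2^j$ keys. The earlier words are independent of the hash values of height $j$. So $|C|$ is dominated by $\mathrm{Bin}(k2^j,1/(k2^j))$, and $\mathbb E\,2^{|C|}\le e$. Given $C$, its vectors are dependent with probability at most $2^{|C|-w}$. A union bound over the $hkb'$ cells proves the claim.

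*(2)* Let $\Psi_{\mathrm{end}}$ be the value of $\Psi$ at failure or at the end. The product of the probabilities (2) telescopes, so
$$R=\mathbb E\log\big(2^T\Pr[Y\mid X]\big)=\mathbb E\log(\Psi_{\mathrm{end}}/q').$$
We always have $2^{-hn'}\le\Psi_{\mathrm{end}}\le1$, and $\Psi_{\mathrm{end}}=1$ unless the group fails. The bound on the failure probability gives the claim.

*(3)* The value $\Psi$ is a product over subtrees, and a word changes only the factor of its own node. Write this factor as $F_j(x,y,z)$ when $x$ keys have moved left, $y$ have moved right and $z$ are waiting. Put $F_0(0,0,z)=1$ for $z\le k$ and $0$ otherwise. For $j\ge1$,
$$\begin{aligned}F_j(x,y,0)&=F_{j-1}(0,0,x)\,F_{j-1}(0,0,y),\\ F_j(x,y,z)&=\tfrac12\big(F_j(x+1,y,z-1)+F_j(x,y+1,z-1)\big).\end{aligned}$$
We tabulate these $O(hb'^3)=O(n)$ values once.

For a cell with key set $C$ and for $e\in\mathbb F_2^C$, let $g_w(e)$ be the value of $F_j$ after the keys of $C$ take directions $e$. Let $A_i\in\mathbb F_2^C$ collect the $i$th coordinates of their vectors. Compute
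$$g_{i-1}(e)=\tfrac12\big(g_i(e)+g_i(e+A_i)\big)\qquad(i=w,\dots,1).$$
If the first $i-1$ bits of the word give partial inner products $e$, then the weights for bit $i$ are $g_i(e)$ and $g_i(e+A_i)$.

Including the independence test, this takes time $O(w2^{|C|})$, which is $O(w)$ in expectation. A cell with $|C|>w$ fails immediately, which gives the worst-case bound. We only add and multiply nonnegative numbers, and all nonzero values are at least $2^{-\operatorname{poly}(n)}$. Hence mantissas and exponents of $O(\log n)$ bits give the required accuracy. ∎

### 3.2 Storing Many Samples with Random Access

The next lemma does not depend on the meaning of the seeds.

**Lemma 13.** *Let $(X,Y)$ be a random pair with $Y\in\{0,1\}^T$ and a bit oracle. Suppose that $R=T-H(Y\mid X)\ge\gamma T$ for a known $\gamma=\Omega(1/\log^2n)$. Let $W\in[\sqrt n,n]$ be a power of two, and let $G$ be a multiple of $W$ with $GT\le n^2$.*

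*Given independent copies $X_1,\dots,X_G$ of $X$, we can build a representation of strings $Y_1,\dots,Y_G$ in time $O(GT\log n)$ plus the time of the oracles, such that:*

1. *The pairs $(X_g,Y_g)$ are jointly within total variation distance $O(n^{-4})$ of independent copies of $(X,Y)$. This error includes the possibility that the construction aborts.*
2. *Any bit of any $Y_g$ can be read in time $\operatorname{polylog}n$, without access to the $X_g$.*
3. *The expected size is at most $GR+WT+GT\,W^{-1/14}\operatorname{polylog}n$ bits.*

We handle the $G$ instances in consecutive *batches* of $W$. A batch has $T$ *rounds*, and round $t$ produces the $t$th bit of each of its $W$ strings. In the *ideal experiment*, the pairs $(X_g,Y_g)$ are exactly independent copies of $(X,Y)$.

**The polar transform.** Fix a round. Place its $W$ bits, as a vector $U_{\mathrm{root}}$ over $\mathbb F_2$, at the root of a binary tree. A node $v$ has a left child $v^-$ and a right child $v^+$, whose vectors have half the length:
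$$U_{v^-}[i]=U_v[2i-1]+U_v[2i],\qquad U_{v^+}[i]=U_v[2i].\tag{3}$$
This map is invertible. We traverse the tree depth first, left child first. A node's vector is known once we leave that node.

In the ideal experiment, let $p_v[i]$ be the probability that $U_v[i]=1$ given the $X_g$, the earlier rounds and the vectors known on arrival at $v$. At depth $j$, entry $i$ involves only the $i$th block of $2^j$ instances. Induction on the depth therefore shows two facts:

- Given this information, the entries of $U_v$ are independent.
- The pairs $(U_v[i],p_v[i])$ are independent and identically distributed over $i$.

These probabilities are easy to compute. Suppose the two entries of $U_v$ in (3) have weights $(x_0,x_1)$ and $(y_0,y_1)$. The left child's entry has weights $(x_0y_0+x_1y_1,\ x_0y_1+x_1y_0)$. Once its value $e$ is known, the right child's entry has weights $(x_ey_0,\ x_{1-e}y_1)$.

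Each level at most doubles the relative error, up to rounding and lower order terms. With $\eta=n^{-6}$, all computed probabilities are thus accurate to within $\eta/2$.

**Polarisation.** Define the Bhattacharyya parameter
$$\beta_v=\mathbb E\Big[2\sqrt{p_v[1](1-p_v[1])}\Big].$$
Let $\delta=n^{-20}$. Call $v$ *low* if $\beta_v\le2\delta$, *high* if $1-\beta_v^2\le2\delta$, and *mixed* otherwise. The bits of a low node are almost determined, and those of a high node are almost uniform. The algorithm does not need to know these classes.

**Lemma 14.** *In every round, the fraction of mixed nodes at depth $j$ is at most $\kappa\,2^{-j/14}$, where $\kappa=801\log\frac1\delta$.*

Polynomial speed of polarisation is due to Guruswami and Xia [9] and to Hassani, Alishahi and Urbanke [11]. Appendix C gives a short proof of the form stated here.

**Checkpoints.** Let $d$ be the least integer with $2^{d/14}\ge4\kappa/\gamma$, so that $2^d=\operatorname{polylog}n$. Put $r=\lfloor(\log W)/d\rfloor$. The nodes at depths $d,2d,\dots,rd$ are *checkpoints*. On reaching a checkpoint, we label it using the computed probabilities:

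- *free* if all of them are within $\eta$ of $\frac12$;
- *forced* if each of them is within $\eta$ of $0$ or $1$;
- *leftover* if neither holds and the depth is $rd$;
- *open* in all other cases.

The traversal continues only below open checkpoints, as in pruned polar codes [22]. Call the other visited checkpoints *terminal*.

We could now use hash values at free checkpoints and store samples at forced and leftover ones. This would achieve the space bound, but a query would have to recurse through the open checkpoints. Storing the vectors of open checkpoints stops the recursion, but takes too much space.

We recover this space by making the redundant bits carry data from the previous batch. The idea is related to bits-back coding [7] and to the augmented retrieval structure of Hu et al. [13].

**Construction.** Each visited node has a *mask* $M_v$, known on arrival, and we put $V_v=U_v+M_v$. The root has mask zero.

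The *cargo* of a batch is the concatenation, over all its rounds, of the vectors $V_v$ of forced checkpoints at depth exactly $d$. At an open checkpoint $v$, we take the next $|U_v|$ unused bits of the previous batch's cargo and call them $P_v$. If no cargo remains, we use zeros. At all other nodes $P_v=0$. The masks of the children of $v$ are obtained by applying (3) to $M_v+P_v$.

The checkpoints are processed as follows.

- At a free checkpoint, $V_v$ consists of hash values indexed by batch, round, node and position. This determines $U_v$. We abort if an entry has weight zero.
- At a forced or leftover checkpoint, we sample $U_v$ from the computed probabilities and record $V_v$.
- At an open checkpoint, we record $V_v$ when the traversal leaves it.

All recorded bits are stored, *except the cargo bits used by the next batch*.

We also store a directory of the visited checkpoints in traversal order. An entry has $O(\log n)$ bits. It gives the identity and label of the checkpoint, the position of its vector, and the number of cargo bits used so far. Binary search finds a given checkpoint, or the open checkpoint that used a given cargo bit.

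*Proof of Lemma 13.* Each level of each round takes time $O(W)$, which gives the construction time.

*Distribution.* Labels and masks depend only on the $X_g$ and on bits generated earlier. At a free checkpoint the hash values are fresh, so $U_v$ is uniform whatever its mask. Hence every entry of a terminal checkpoint is drawn with a probability within $2\eta$ of the ideal one. There are $GT$ such entries, and they determine the strings. Coupling them one by one bounds the total variation distance by $2\eta GT=O(n^{-4})$.

*Queries.* Let $v$ be a root or an open checkpoint. By linearity, the vectors $V$ at the $2^d$ checkpoints immediately below $v$ arise from $V_v+P_v$ by $d$ applications of (3). Inverting (3), every entry of $V_v+P_v$ is a sum of at most $2^d$ entries of those vectors.

A requested bit is an entry of $V_{\mathrm{root}}$, so it is a sum of at most $2^d$ entries at depth $d$. Each of these is a hash value, a stored bit or a used cargo bit.

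A used cargo bit equals $P_v[i]$ for an open checkpoint $v$ of the next batch. We obtain it from the stored bit $V_v[i]$ and at most $2^d$ entries of the checkpoints immediately below $v$. These have depth at least $2d$, so none of their entries is cargo. The recursion ends there, and the total time is $O(4^d\log n)$.

*Space.* The size never exceeds $GT\operatorname{polylog}n$. We may therefore work in the ideal experiment and ignore events of probability $O(n^{-4})$.

At a low node, $\mathbb E\min(p_v[i],1-p_v[i])\le\beta_v/2\le\delta$. At a high node, Jensen's inequality gives $\mathbb E(1-2p_v[i])^2\le1-\beta_v^2\le2\delta$. Apply Markov's inequality with threshold $\eta/2$ to the at most $rGT$ checkpoint entries. With probability $1-O(n^{-4})$, every visited low checkpoint is forced and every visited high checkpoint is free. Open and leftover checkpoints are then mixed. We bound three contributions.

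*(i) Forced checkpoints.* Let $H_2$ be the binary entropy function. Whether a checkpoint is terminal is decided before its vector is revealed. The chain rule thus gives
$$\mathbb E\sum_{v\text{ terminal}}\ \sum_i\big(1-H_2(p_v[i])\big)=GR ,$$
where the sum runs over all batches and rounds. All terms are nonnegative, and a forced entry contributes at least $1-H_2(2\eta)$. The expected number of forced entries is therefore at most $GR+GT\,H_2(2\eta)\le GR+1$.

*(ii) Open checkpoints.* By Lemma 14 and the choice of $d$, the mixed nodes of one batch have at most $\gamma WT/4\le WR/4$ entries at depth $d$. Summing a geometric series, they have at most $WR/2$ entries over all checkpoint depths. So a batch requests at most $WR/2$ cargo bits.

Now apply the chain rule to all entries at depth $d$ in one batch. The sum of $1-\mathbb EH_2(p_v[i])$ over these entries is $WR$. Mixed nodes contribute at most $WR/4$. High nodes contribute at most $2\delta WT\le WR/4$, because $1-H_2(x)\le(1-2x)^2$. Low nodes must therefore have at least $WR/2$ entries, and all of these are cargo.

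Thus the cargo never runs out after the first batch, and each bit stored at an open checkpoint replaces a forced bit. The first batch costs at most $WT$ extra bits.

*(iii) Leftovers and directory.* By Lemma 14, a round has at most $\kappa2^{-rd/14}W\le\kappa2^{d/14}W^{13/14}$ leftover entries. It has at most $r\kappa W^{13/14}$ open checkpoints, and hence at most $2^d(1+r\kappa W^{13/14})$ visited checkpoints. There are $GT/W$ rounds, so the total cost is $GT\,W^{-1/14}\operatorname{polylog}n$. ∎

### 3.3 The Complete Data Structure

*Proof of Theorem 11.* Let $W$ be the largest power of two not exceeding $n^{3/4}$. Let $G$ be the largest multiple of $W$ with $Gb'\le b$. Divide the first $Gb'$ bins into $G$ groups.

Hash every key to a uniformly random bin and assign it to that bin's group. We *bump* all keys whose bin lies in no group, and all but the first $n'$ keys of each group. Smaller groups are padded with dummy keys. The hash values of Section 3.1 are independent of these choices, so the groups give independent copies of $X$.

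A group initially receives a binomial number of keys with mean $\mu b'<n'+1$. The expected number of bumped keys is therefore at most
$$\mu Wb'+G\big(1+\sqrt{\mu b'}\big)=O(n^{15/16}).$$

We have $n'/b'\ge\alpha_0k/2$, so Theorem 10 and Lemma 5 give $\log\frac1{q'}=\Omega(b')$. By Lemma 12, $R/T=\Omega(1/\log^2n)$. Also $GT=O(n\log^2n)$. We can thus sample and store the seeds using Lemma 13.

After removing the dummies, we place the bumped keys in free slots, which exist because $n\le bk$. Their bins go into a table sorted by fingerprints of $\lceil4\log n\rceil$ bits. A query first searches this table. If the fingerprint is absent, it walks down the tree of its group, reading $hw$ seed bits. (An element outside $K$ that has no group receives an arbitrary bin.) This takes polylogarithmic time.

We restart with fresh hash functions if the sampler aborts, a group fails, or two keys of $K$ share a fingerprint. This has probability $O(n^{-2}\log n)$. The output is then always correct. Conditioning on success and storing the attempt number add $O(1)$ bits in expectation. By Lemmas 12 and 13, the expected construction time is
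$$O(GT\log n)+O(n^{-4})\cdot O(n^3GT)=O(n\log^3n).$$

It remains to bound the space. Let $I(\mu)$ denote $D(Z\|B)$ for $u=\infty$ and average load $\mu$, so that $bI(\mu)=nS(\alpha,k)$. For rational $\mu$, (1) shows that $I(\mu)$ is the limit of $\frac1b\log\frac1q$ as $b\to\infty$ with $n=\mu b$. Adding keys cannot increase $q$, so $I$ is nondecreasing on rationals. Lemmas 8 and 12 now give
$$GR\le G\big(b'I(n'/b')+2.05\big)\le nS(\alpha,k)+O(n^{7/8}).$$
The other terms of Lemma 13 are $(n^{7/8}+n^{53/56})\operatorname{polylog}n$. The table takes $O(n^{15/16}\log n)$ bits in expectation. All of these are $O(n^{0.95})$. The comparison with $\mathrm{OPT}$ follows from Corollary 9(1). ∎

Applying the theorem to small chunks makes the time per key depend only on the overhead.

**Corollary 15.** *In the setting of Theorem 11, let $n^{-1/25}\le\varepsilon\le\frac12$. There is a $k$-PHF with expected size $nS(\alpha,k)+O(\varepsilon n)$, expected construction time $O(n\log^3\frac1\varepsilon)$ and worst-case query time $\operatorname{polylog}\frac1\varepsilon$.*

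*Proof.* Form chunks of $b_0=\lceil2\varepsilon^{-20}/\alpha_0\rceil$ bins and put $n_0=\lfloor\mu b_0\rfloor$. Assign keys to chunks by hashing them to random bins, and bump the keys of the last, incomplete chunk.

Within the chunks we use threshold-based bumping [12]. Each key has a random rank in $[n_0]$. A chunk stores the largest threshold in $\{0,\dots,n_0\}$ that retains at most $n_0$ keys, and bumps all keys of higher rank. It bumps at most its excess over $n_0$ plus the keys of one rank, which is $O(\sqrt{n_0})$ in expectation. The total number $N$ of bumped keys thus has $\mathbb EN=O(\varepsilon^{10}n+n^{4/5})$.

Pad each chunk to $n_0$ keys and apply Theorem 11, with load factor at least $\alpha_0/2$. By monotonicity of $I$, the chunks take $nS(\alpha,k)+O(n\,n_0^{-1/20})=nS(\alpha,k)+O(\varepsilon n)$ bits in expectation. The thresholds and an Elias–Fano list of chunk offsets add $O(\log n_0)$ bits per chunk.

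For the bumped keys we use a minimal perfect hash function with $O(N+\log n)$ bits, linear expected construction time and constant query time [10], applied to distinct fingerprints. It indexes an Elias–Fano list of $N$ free slots, which takes $O(N\log(2bk/N))$ bits and has constant access time. By concavity, the expected size of these two parts is $O(\varepsilon n)$. ∎

## 4 Conclusion

We determined the optimal expected size of a $k$-PHF to within $4.1$ bits for every choice of parameters, and gave a single closed form for its order of magnitude. For fixed $k$ and $\alpha$ and universes of size at least $n^{1.05}$, polar coding reaches the optimum up to $O(n^{0.95})$ bits in near-linear time.

**Future work.** Our analysis gives query time $O(\log^{87}n)$, and we have not optimised this exponent. It remains open whether constant query time and linear construction time are possible with overhead $n^{1-\Omega(1)}$. Theorem 11 also covers fewer parameters than Theorem 6. It keeps $k$ fixed and $\alpha$ bounded away from zero, and it does not realise the savings available in very small universes.

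## A Proof of Corollary 9

*(1)* Extend a balanced function on $[u]$ to $[u]\times[L]$ by ignoring the second coordinate. A random set of $n$ elements of $[u]\times[L]$ has distinct first coordinates with probability at least
$$\prod_{i<n}(1-i/u)\ \ge\ \exp\Big(u\int_0^{n/u}\ln(1-x)\,dx\Big)\ \ge\ e^{-n^2/u}.$$
Given this event, the first coordinates form a uniformly random input set in $[u]$. Lemma 4 therefore gives $q(uL)\ge e^{-n^2/u}q(u)$. Let $L\to\infty$, apply (1) to $q(\infty)$, and apply Lemma 5 to $q(u)$.

*(2)* Write $B^{(m)}$ and $Z^{(m)}$ for the variables with $u=mb$. For $j\le k$, Taylor expansion gives
$$\ln\frac{\Pr[B^{(m)}=j]}{\Pr[B^{(\infty)}=j]}=\frac{j-(j-\mu)^2}{2m}+O(m^{-2}).$$
Every distribution $Q$ on $\{0,\dots,k\}$ with mean $\mu$ thus satisfies
$$D(Q\|B^{(m)})=D(Q\|B^{(\infty)})-\frac{\mu-\operatorname{Var}Q}{2m}\log e+O(m^{-2}).$$
As $m\to\infty$, the variance of $Z^{(m)}$ tends to $\nu=\operatorname{Var}Z^{(\infty)}>0$. Substitute $Q=Z^{(m)}$ and $Q=Z^{(\infty)}$ in turn and use the minimality in Lemma 8. This yields
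$$D(Z^{(m)}\|B^{(m)})=D(Z^{(\infty)}\|B^{(\infty)})-\frac{\mu-\nu+o(1)}{2m}\log e .$$

The logarithmic term of $\Phi$ is $O(1)$ because $\nu>0$, and $b/m=n^2/(\mu^2u)$. Theorem 6 gives the claim with $c=(\mu-\nu)\log e/(2\mu^2)$.

Finally, $Z=Z^{(\infty)}$ satisfies $(j+1)\Pr[Z=j+1]=\lambda\Pr[Z=j]$ for $j<k$. Hence $\mathbb E[Z(Z-1)]=\mu\,\mathbb E[Z\mid Z<k]<\mu^2$. This means $\nu<\mu$, so $c>0$. ∎

## B Proof of Theorem 10

By Lemma 5 it suffices to estimate $\log\frac1q$. All constants in this appendix are absolute.

**Lower bound for $\sigma\le108s$.** Require only that the first $\lfloor b/2\rfloor$ bins do not overflow. The other bins carry at least half the variance of $\sum B_i$, so Lemma 7 gives
$$q\le(1-p)^{\lfloor b/2\rfloor}\,\frac{\max_x\Pr[\sum_{i>\lfloor b/2\rfloor}B_i=x]}{\Pr[\sum_iB_i=n]}\le(1-p)^{\lfloor b/2\rfloor}\sqrt{4\pi e}.$$
Thus $\log\frac1q\ge bp/3-3$. This suffices because $\log(2+\sigma/s)=O(1)$.

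**Lower bound for $\sigma>108s$.** A valid load vector distributes $bk-n<bs$ free slots over $b$ bins. The number of such vectors is at most
$$\binom{bs+b-1}{b-1}\le\big(e(2s+1)\big)^{b-1}\le(9s)^{b-1}.$$
By Lemma 7, each has probability at most $\sigma^{-(b-1)}\sqrt{2\pi eb}\le(6/\sigma)^{b-1}$ conditioned on $\sum B_i=n$. Hence $q\le(54s/\sigma)^{b-1}$, and $\log\frac1q=\Omega(b\log(2+\sigma/s))$. This suffices because $p\le1$.

**A distribution for the upper bound.** By Lemma 8, it is enough to find a distribution $Q$ on $\{0,\dots,k\}$ with mean $\mu$ and $D(Q\|B)=O(p\log(2+\sigma/s))$. We remove the mass above $k$ and restore the mean by thinning the mass below $\mu$. Put
$$\Delta=\mathbb E[(B-\mu)\mathbf 1_{B>k}],\qquad\Delta_0=\tfrac12\mathbb E|B-\mu|,\qquad\tau=\Delta/\Delta_0 .$$
We have $0\le\tau\le1$ since $k\ge\mu$, and $\Delta\le\sigma\sqrt p$ by Cauchy–Schwarz.

Let $g(j)=1-\tau$ for $j<\mu$, let $g(j)=1$ for $\mu\le j\le k$, and let $g(j)=0$ for $j>k$. Then $\mathbb E[(B-\mu)g(B)]=\tau\Delta_0-\Delta=0$. With $z=\mathbb Eg(B)>0$, the distribution $Q(j)=g(j)\Pr[B=j]/z$ therefore has mean $\mu$. Note that $z\ge1-p-\tau$. Bounding the divergence by the largest likelihood ratio and by the $\chi^2$-divergence gives
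$$D(Q\|B)\le\min\Big\{\log\frac1z,\ \frac{\operatorname{Var}g(B)}{z^2}\log e\Big\}.\tag{4}$$

**Upper bound for $\mu\le\frac14$.** Here $\Delta_0=\mu\Pr[B=0]\ge\frac34\mu$, $\sigma^2\le\mu$ and $p\le\mu^2/2$. So $\tau^2\le2p/\mu\le\frac14$ and $z\ge\frac13$. Moreover,
$$\operatorname{Var}g(B)\le\mathbb E\big(g(B)-1+\tau\big)^2\le p+\tau^2\Pr[B\ge1]\le3p .$$
By (4), $D(Q\|B)=O(p)$.

**Upper bound for $\mu>\frac14$.** Let $m=u/b$. Since $m\ge k+1\ge\mu+1$, we have $\sigma^2\ge\mu/(\mu+1)\ge\frac15$. Consequently $\mathbb E(B-\mu)^4\le3\sigma^4+\sigma^2\le8\sigma^4$. Hölder's inequality gives $\mathbb E|B-\mu|\ge\sigma/\sqrt8$, and so $\tau^2\le32p$.

If $p\le\frac1{128}$, then $z\ge\frac13$ and $\operatorname{Var}g(B)\le\mathbb E(1-g(B))^2\le33p$. Again (4) gives $O(p)$.

Now let $p>\frac1{128}$, and consider an integer $j$ with $\mu\le j\le\min(k,\mu+3\sigma)$. The standard Stirling bound for binomial probabilities, followed by the $\chi^2$ bound on its exponent, gives
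$$\Pr[B=j]\ \ge\ \frac{\exp(-(j-\mu)^2/\sigma^2)}{\sqrt{8j(1-j/m)}}\ \ge\ \frac{e^{-9}}{8\sigma}.$$
Here we used $j(1-j/m)\le\sigma^2+3\sigma\le8\sigma^2$. The Poisson case follows by letting $m\to\infty$.

Since $3\sigma>1$, there are at least $\min(s,\sigma)$ such integers $j$. Thus $z=\Omega(\min(1,s/\sigma))$, and (4) gives $D(Q\|B)=O(\log(2+\sigma/s))$. This is the required bound because $p>\frac1{128}$. ∎

## C Proof of Lemma 14

**One step.** We first derive the standard relations between a node and its children. Write $\beta=\beta_v$ and $z_i=2\sqrt{p_v[i](1-p_v[i])}$ for $i=1,2$. These two variables are independent with mean $\beta$. The weight formulas of Section 3.2 give
$$\beta_{v^+}=\mathbb E[z_1z_2]=\beta^2,\qquad\beta_{v^-}=\mathbb E\sqrt{z_1^2+z_2^2-z_1^2z_2^2}.$$
The square root is convex in each variable on $[0,1]$. Jensen's inequality therefore gives $\beta_{v^-}^2\ge2\beta^2-\beta^4$. Convexity also bounds the square root by $z_1+z_2-z_1z_2$, so $\beta_{v^-}\le2\beta-\beta^2$.

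Put $x=\beta$, $y=1-\beta^2$ and $\Pi=xy$. Then $1\le x+y\le\frac54$ and $\Pi<\frac12$. The values of $\Pi$ at the two children satisfy
$$\Pi^+=\Pi\,x(2-y),\qquad\Pi^-\le\Pi\,y(2-x).\tag{5}$$
By Cauchy–Schwarz,
$$\tfrac12\big(\sqrt{\Pi^+}+\sqrt{\Pi^-}\big)\le\tfrac12\sqrt{(x+y)(4-x-y)}\,\sqrt\Pi\le\tfrac{\sqrt{55}}8\sqrt\Pi\le0.93\sqrt\Pi .\tag{6}$$

**A potential.** Let $L=\log\frac1\Pi>1$ and $\psi=1/L+800\sqrt\Pi$, with $\psi=0$ if $\Pi=0$. We claim that the average of $\psi$ over the two children is at most $0.95\,\psi$. For $\Pi=0$ this is immediate from (5).

Suppose $L\ge8$. By (5), both children have $\Pi$-value at most $2\Pi$. One of them has value at most $2\min(x,y)\Pi\le4\Pi^2$, because $\max(x,y)\ge\frac12$. The average of $1/L$ over the children is thus at most $\frac3{4(L-1)}\le\frac6{7L}$. Together with (6), this proves the claim.

Suppose $L<8$. At either child the first term of $\psi$ is at most $1\le16\sqrt\Pi$. By (6), the average of $\psi$ is at most $(16+0.93\cdot800)\sqrt\Pi=0.95\cdot800\sqrt\Pi$. This proves the claim in the remaining case.

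**Counting mixed nodes.** The root has $\psi\le801$, and $0.95<2^{-1/14}$. The average of $\psi$ at depth $j$ is therefore at most $801\cdot2^{-j/14}$. A mixed node has $\min(x,y)>2\delta$, so $\Pi>\delta$ and $\psi>1/\log\frac1\delta$. Markov's inequality completes the proof. ∎
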